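\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bU}{\mathbf U}
\newcommand{\de}{\delta}
\newcommand{\ga}{\gamma}

\title[The Kakeya problem in Grassmannians by counting]{An elementary proof of the Kakeya estimate for $k$-geodesics in Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a family of $m$-planes in $\R^n$, how small can the set of $l$-planes contained in them be? Gan found the sharp bound for its Hausdorff dimension, using a Brascamp--Lieb inequality, a broad-narrow argument and induction on scales. We give a short, self-contained proof that needs none of these. It consists of a pigeonhole argument and a greedy selection, and it applies to arbitrary families, Borel or not.
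\end{abstract}

\maketitle

\section{Introduction}

This paper gives an elementary proof of the sharp Kakeya-type estimate in affine Grassmannians. We first recall the Euclidean problem from which it comes. We write $A(k,n)$ for the manifold of affine $k$-planes in $\R^n$, and $\dim$ for Hausdorff dimension.

The Kakeya conjecture predicts that a union of lines in $\R^n$ has dimension $n$ as soon as all directions occur. One may instead prescribe only the dimension of the family of lines, or of $k$-planes. The answer is then known exactly.

\begin{theorem}[Zahl \cite{Zahl}, Gan \cite{Gan1}]\label{planes}
Suppose that $1\le k\le d<n$ are integers and $0\le\beta\le k+1$. If $\cV\subset A(k,n)$ is nonempty and has dimension $(k+1)(d-k)+\beta$, then the union of the planes in $\cV$ has dimension at least $d+\min\{1,\beta\}$.
\end{theorem}

\begin{remark}
The statement for lines was conjectured by D.~Oberlin, and R.~Oberlin \cite{ROb} proved its finite field analogue. H\'era, Keleti and M\'ath\'e \cite{HKM} treated families of dimension at most $1$, and H\'era \cite{Hera} conjectured the general statement. Zahl settled the case $k=1$ by feeding the multilinear Kakeya theorem into the Bourgain--Guth method \cite{BG}. Gan extended this to all $k$ with the help of Maldague's Brascamp--Lieb inequality \cite{Mal}.
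\end{remark}

\subsection{Kakeya problem for \texorpdfstring{$k$}{k}-geodesics}

In \cite{Gan2}, Gan replaced the ambient space $\R^n$ by $A(l,n)$. For an $m$-plane $V$, let $A(l,V)$ be the set of $l$-planes lying in $V$. This is a totally geodesic submanifold of $A(l,n)$ of dimension $k=(l+1)(m-l)$, called a $k$-geodesic. The main theorem of \cite{Gan2} bounds unions of such submanifolds from below.

\begin{theorem}[Main theorem]\label{main}
Suppose that $0\le l\le m\le d<n$ are integers and $0\le\beta\le m+1$. For every nonempty $\cV\subset A(m,n)$ of dimension $(m+1)(d-m)+\beta$,
\begin{equation}\label{bound}
\dim\Big(\bigcup_{V\in\cV}A(l,V)\Big)\ge (l+1)(d-l)+\min\{l+1,\beta\}.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{Gan2} the family $\cV$ is assumed to be Borel; our proof has no use for this. Taking $l=0$, we also obtain a new proof of Theorem \ref{planes}. The papers \cite{Zahl,Gan1,Gan2} deduce their dimension bounds from $L^p$ estimates. We bypass those estimates and do not reprove them.
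\end{remark}

\subsection{Key ideas in the proof}

In graph coordinates, an $m$-plane is a matrix $Z$ with $n-m$ rows. The $l$-planes inside it are the pairs $(T,\pi_TZ)$, where $T$ is a free parameter and $\pi_T$ is a linear map. The point to exploit is that \emph{$\pi_T$ acts on each row separately}.

Suppose that the union is too small. We discretize it at a scale $\de$, fix $T$, and look inside cubes of side $K\de$, where $K$ is a power of $\log(1/\de)$. In such a cube a row has room for $K^{l+1}$ values. By pigeonholing, we can freeze at most $d-m$ rows so that every other row takes far fewer values than that. A greedy selection then shows that $k$-geodesics with the same frozen rows are essentially disjoint. Hence an $m$-plane is determined by a typical $l$-plane inside it and the slopes of its frozen rows, of which there are at most $(m-l)(d-m)$. Counting these data gives \eqref{bound}.

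There is no multilinear estimate, no induction on scales and no Frostman measure. The only geometric input is Lemma \ref{trans}, the usual transversality bound that underlies the arguments of Kaufman \cite{Kau} and C\'ordoba \cite{Cor}. Three other ingredients have precedents. Lemma \ref{freeze} is in the spirit of the partitions of multidimensional sets in \cite{ANSTV}. Proposition \ref{disjoint} is modelled on the tangent fields of Alberti, Cs\"ornyei and Preiss \cite{ACP}; see \cite{DES} for recent quantitative versions of these. Lemma \ref{cover} is a sliced form of a covering lemma of Katz and Tao \cite{KT}. All of these statements are proved below.

\subsection{Structure of the paper}

Section \ref{sec2} recalls why \eqref{bound} cannot be improved; it is not used afterwards. Section \ref{sec3} sets up coordinates. Section \ref{sec4} proves a counting estimate, Theorem \ref{count}, and Section \ref{sec5} derives Theorem \ref{main} from it.

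\section{Sharp examples}\label{sec2}

The following two families, which are those of \cite{Gan2} up to notation, give equality in \eqref{bound}.

\begin{itemize}
\item For $\beta\ge l+1$, take any family of the required dimension inside $A(m,\R^{d+1})$. The union lies in $A(l,\R^{d+1})$, whose dimension is $(l+1)(d-l)+l+1$.

\item For $\beta\le l+1$, take a $\beta$-dimensional set $D\subset\R^{l+1}$. For $\alpha\in D$, define $f_\alpha:\R^d\to\R^n$ by
\[ f_\alpha(x)=(x,\ \alpha_0+\alpha_1x_1+\dots+\alpha_lx_l,\ 0,\dots,0). \]
Let $\cV$ consist of the planes $f_\alpha(W)$, where $\alpha\in D$ and $W\in A(m,d)$ is a graph over the first $m$ coordinates. The coefficients of the graph $f_\alpha(W)$ are those of $W$, followed by $\alpha$ and zeros. So $\dim\cV=(m+1)(d-m)+\beta$. The union lies in the image of $D\times A(l,d)$ under the smooth map $(\alpha,L)\mapsto f_\alpha(L)$, so its dimension is at most $(l+1)(d-l)+\beta$.
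\end{itemize}

\section{Preliminary}\label{sec3}

If $l=m$, the union in \eqref{bound} is $\cV$ itself and there is nothing to prove. From now on $l<m$, and we put
\[ b=l+1,\qquad c=m-l,\qquad q=d-m,\qquad N=n-m. \]
Thus $\dim\cV=(b+c)q+\beta$, and the right side of \eqref{bound} is $bc+bq+\min\{b,\beta\}$.

We use $|\cdot|$ for measure and $\#$ for cardinality. For a matrix $Z$, we denote by $\|Z\|$ the largest absolute value of an entry, by $Z_i$ the $i$-th row, and by $Z_I$ the submatrix of rows with index in $I$. Given a scale $\de$, the matrix $[Z]=[Z]_\de$ is obtained by rounding each entry down to $\de\Z$. Dyadic cubes are half-open. Constants implicit in $\lesssim$ and $O(\cdot)$ depend only on $n$ and on the exponent $t$ introduced below.

Write $\R^n=\R^l\times\R^c\times\R^N$. For $u\in\R^l$, let $\hat u$ be the column vector $(1,u)\in\R^b$. Given $Z=(A\ \ B)$ with $A\in\R^{N\times b}$ and $B\in\R^{N\times c}$, and given $T\in\R^{c\times b}$ and $X\in\R^{N\times b}$, define
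\begin{align*}
V_Z&=\{(u,\ v,\ A\hat u+Bv):u\in\R^l,\ v\in\R^c\},\\
L_{T,X}&=\{(u,\ T\hat u,\ X\hat u):u\in\R^l\}.
\end{align*}
These are the standard smooth charts of $A(m,n)$ and $A(l,n)$, so they preserve Hausdorff dimension. In these charts,
\begin{equation}\label{incidence}
L_{T,X}\subset V_Z\quad\Longleftrightarrow\quad X=\pi_TZ:=A+BT.
\end{equation}
The same formula defines $\pi_T$ on matrices with any number of rows, and $(\pi_TZ)_I=\pi_TZ_I$. We will work in the cubes
\[ \Omega=[0,1)^{c\times b},\qquad \cM=\big[0,\tfrac1{c+1}\big)^{N\times(m+1)}. \]
If $T\in\Omega$ and $Z\in\cM$, then $\pi_TZ\in[0,1)^{N\times b}$.

\begin{lemma}\label{trans}
Let $J\subset\Omega$ be a dyadic cube of side $h$, and let $w\in\R^{m+1}$ be a row with $\|w\|\ge2\de$. Then
\[ |\{T\in J:\|\pi_Tw\|\le\de\}|\lesssim\Big(\frac{\de}{h\|w\|}\Big)^b|J|. \]
\end{lemma}

\begin{proof}
Write $w=(\alpha\ \ \omega)$, so that $\pi_Tw=\alpha+\omega T$. If the set is nonempty, then $\|\alpha\|\le\de+c\|\omega\|$. Hence $\|w\|\le \de+c\|\omega\|$, and some entry $\omega_p$ satisfies $|\omega_p|\ge\|w\|/(2c)$. Fix all rows of $T$ except the $p$-th. Each of the $b$ entries of that row is then confined to an interval of length $4c\de/\|w\|$. Now apply Fubini's theorem.
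\end{proof}

\section{A counting estimate for \texorpdfstring{$k$}{k}-geodesics}\label{sec4}

Here is the discrete form of the main theorem.

\begin{theorem}\label{count}
Let $0<t<b(q+1)$, and let $\de=2^{-j}$ with $j\ge1$. For $T\in\Omega$, let $E_T$ be a subset of $(\de\Z\cap[0,1))^{N\times b}$, depending measurably on $T$, such that
\begin{equation}\label{spacing}
\#(E_T\cap R)\le (r/\de)^t\quad\text{for every dyadic cube $R$ of side $r\in[\de,1]$.}
\end{equation}
Call $Z\in\cM$ \emph{rich} if
\[ |\{T\in\Omega:[\pi_TZ]\in E_T\}|\ge j^{-2}. \]
Then the rich matrices can be covered by $Cj^C\de^{-t-cq}$ balls of radius $\de$, where $C=C(n,t)$.
\end{theorem}

The proof uses \eqref{spacing} only for $r=1$ and $r=K\de$. Here $K$ is a power of $2$ with $8\le K\le1/\de$, which will be chosen at the end.

\subsection{Freezing rows}

\begin{lemma}\label{freeze}
Let $M>1$, and let $P\subset\R^{N\times b}$ satisfy $\#P<M^{q+1}$. We can assign to each $X\in P$ a set $I(X)\subset\{1,\dots,N\}$ with $\#I(X)\le q$ so that the following holds. Among the $X\in P$ with a given value $I$ of $I(X)$ and a given value of $X_I$, each row $X_i$ takes at most $M$ values.
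\end{lemma}

\begin{proof}
Let $n_I(X)=\#\{X'\in P:X'_I=X_I\}$. Let $I=I(X)$ minimize $M^{\#I}n_I(X)$, with ties broken by a fixed ordering of the subsets. Comparison with the empty set gives $M^{\#I}\le\#P$, so $\#I\le q$.

A row with index in $I$ takes only one value. For $i\notin I$, comparison with $I\cup\{i\}$ gives $n_{I\cup\{i\}}(X)\ge n_I(X)/M$. So each value of $X_i$ that occurs is shared by at least a fraction $1/M$ of the elements of $P$ with the given $X_I$. There are at most $M$ such values.
\end{proof}

\subsection{Sparse rows force disjointness}

\begin{proposition}\label{disjoint}
Let $M\ge1$. Let $\cZ\subset\cM$ be a set whose elements have mutual distances greater than $K\de$, and let $Y(Z)\subset\Omega$ be measurable for $Z\in\cZ$. Suppose that for every $T\in\Omega$, every $i$, and every dyadic cube $R$ of side $K\de$,
\begin{equation}\label{sparse}
\#\{[\pi_TZ_i]:\ Z\in\cZ,\ T\in Y(Z),\ \pi_TZ\in R\}\le M.
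\end{equation}
Then there are measurable sets $Y'(Z)\subset Y(Z)$ with
\[ |Y(Z)\setminus Y'(Z)|\lesssim j\,(M/K^b)^{1/2}, \]
such that for each $T$ the map $Z\mapsto[\pi_TZ]$ is injective on $\{Z\in\cZ:T\in Y'(Z)\}$.
\end{proposition}

\begin{proof}
Put $\eta=(M/K^b)^{1/2}$. Fix a dyadic number $\rho\in[K\de,1]$ and a dyadic cube $J\subset\Omega$ of side $K\de/\rho$. We will delete from each $Y(Z)$ a subset of $J$ of measure $O(\eta|J|)$, so as to rule out
\begin{equation}\label{collision}
[\pi_TZ]=[\pi_TZ'],\qquad \rho/2<\|Z-Z'\|\le\rho
\end{equation}
for every $T\in J$ that remains in both $Y(Z)$ and $Y(Z')$. This suffices, because every pair $Z\neq Z'$ satisfies the second condition for some $\rho$, there are at most $j$ values of $\rho$, and for each $\rho$ the cubes $J$ partition $\Omega$.

\medskip
\emph{Clusters.} Define a norm on $\R^{N\times(m+1)}$ by
\[ \|W\|_*=\max\Big\{\frac{\|W\|}{\rho},\ \sup_{T\in J}\frac{\|\pi_TW\|}{(c+1)K\de}\Big\}. \]
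If $\|W\|\le\rho$, then $\pi_TW$ varies by at most $cK\de$ as $T$ runs over $J$. Therefore \eqref{collision}, for some $T\in J$, implies $\|Z-Z'\|_*\le1$.

Choose a maximal set of centers $Z^\circ\in\cZ$ with mutual $\|\cdot\|_*$-distances greater than $1$, and call the sets $\{Z\in\cZ:\|Z-Z^\circ\|_*\le2\}$ \emph{clusters}. Any pair with $\|Z-Z'\|_*\le1$ lies in a common cluster. By comparing volumes of balls, each $Z$ lies in at most $5^{N(m+1)}$ clusters.

\medskip
\emph{Selection.} Fix a cluster $\cC$ and a row index $i$. For $Z\in\cC$, consider the graph
\[ \Gamma(Z)=\{(T,[\pi_TZ_i]):T\in Y(Z)\cap J\}\subset J\times(\de\Z)^b, \]
where we use the product of Lebesgue measure and counting measure. For each $T\in J$, the points $\pi_TZ$ with $Z\in\cC$ lie in $O(1)$ dyadic cubes of side $K\de$. So by \eqref{sparse}, the union of all the graphs has measure $O(M|J|)$.

Select elements of $\cC$ one at a time, each adding at least $\eta|J|$ to the measure of the union of the selected graphs, until this is no longer possible. The selected set $\cS$ satisfies $\#\cS\lesssim M/\eta$. For each $Z\in\cC$, delete from $Y(Z)$ those $T\in J$ for which
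\begin{enumerate}
\item[(a)] $[\pi_TZ_i]\ne[\pi_TS_i]$ for all $S\in\cS$, or
\item[(b)] $[\pi_TZ_i]=[\pi_TS_i]$ for some $S\in\cS$ with $\|Z_i-S_i\|\ge\rho/4$.
\end{enumerate}
Since the selection has stopped, (a) removes measure at most $\eta|J|$. By Lemma \ref{trans}, applied to $w=Z_i-S_i$ with $\|w\|\ge\rho/4\ge2\de$, condition (b) removes measure
\[ \lesssim\#\cS\cdot K^{-b}|J|\lesssim\eta|J|. \]
Carry this out for every cluster and every $i$, always starting from the original sets $Y(Z)$. Each $Y(Z)$ loses $O(\eta|J|)$ in total.

\medskip
\emph{Verification.} Suppose that \eqref{collision} holds for some $T\in J$ that remains in both $Y(Z)$ and $Y(Z')$. Take a cluster containing $Z$ and $Z'$, and an index $i$ with $\|Z_i-Z'_i\|>\rho/2$. Since (a) fails for $Z$, some $S$ in the corresponding set $\cS$ has $[\pi_TS_i]=[\pi_TZ_i]=[\pi_TZ'_i]$. Since (b) fails for both $Z$ and $Z'$, the rows $Z_i$ and $Z'_i$ are within $\rho/4$ of $S_i$. This contradicts the choice of $i$.
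\end{proof}

\subsection{Proof of Theorem \ref{count}}

We may assume that $j$ is large. Fix $\ga$ with $t/(q+1)<\ga<b$. For each $T$ and each dyadic cube $R$ of side $K\de$, \eqref{spacing} gives $\#(E_T\cap R)\le K^t<(K^\ga)^{q+1}$. Apply Lemma \ref{freeze} to $E_T\cap R$ with $M=K^\ga$. This assigns to each $X\in E_T$ a set $I_T(X)$ of at most $q$ row indices. It is determined by $X$ and $E_T$, so it is measurable in $T$.

Let $\cZ$ be a maximal set of rich matrices with mutual distances greater than $K\de$. For each $Z\in\cZ$, pigeonholing gives a set $I=I(Z)$ such that
\[ Y(Z):=\{T\in\Omega:\ [\pi_TZ]\in E_T,\ I_T([\pi_TZ])=I\} \]
has measure at least $2^{-N}j^{-2}$. Divide $\cZ$ into classes according to the pair $(I,[Z_I])$.

Within one class, and for fixed $T$, the submatrix $[\pi_TZ]_I=[\pi_TZ_I]$ takes only $O(1)$ values. By Lemma \ref{freeze}, each class therefore satisfies \eqref{sparse} with $M=O(K^\ga)$. Applying Proposition \ref{disjoint} to each class, we get sets $Y'(Z)$ with
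\[ |Y'(Z)|\ge2^{-N}j^{-2}-O\big(jK^{-(b-\ga)/2}\big). \]
Take $K$ to be a power of $2$ comparable to $C_0\,j^{6/(b-\ga)}$, with $C_0=C_0(n,t)$ large. Then $8\le K\le1/\de$ for large $j$, and $|Y'(Z)|\gtrsim j^{-2}$.

Now fix $T$, and count the $Z=(A\ \ B)\in\cZ$ with $T\in Y'(Z)$. Such a $Z$ is determined by its class together with $[\pi_TZ]$, that is, by
\[ [\pi_TZ],\qquad I,\qquad [B_I],\qquad [A_I]. \]
There are at most $\#E_T\le\de^{-t}$ choices for $[\pi_TZ]$, at most $2^N$ for $I$, and at most $\de^{-cq}$ for $[B_I]$. These determine $A_I=\pi_TZ_I-B_IT$ up to an error $O(\de)$, which leaves $O(1)$ choices for $[A_I]$. Hence
\[ j^{-2}\,\#\cZ\lesssim\int_\Omega\#\{Z\in\cZ:T\in Y'(Z)\}\,dT\lesssim\de^{-t-cq}. \]
The balls of radius $K\de$ centered in $\cZ$ cover the rich matrices. Each of them is covered by $O(K^{N(m+1)})$ balls of radius $\de$, and $K\lesssim j^{O(1)}$. \qed

\section{Proof of Theorem \ref{main}}\label{sec5}

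We first show that a small set has covers to which Theorem \ref{count} applies.

\begin{lemma}\label{cover}
Let $t>0$, and let $F\subset\Omega\times[0,1)^{N\times b}$ satisfy $\dim F<bc+t$. There are a null set $\Omega_0\subset\Omega$ and, for each $j\ge1$, sets $E^j_T$ satisfying the hypotheses of Theorem \ref{count} on $E_T$ with $\de=2^{-j}$, such that the following holds. If $(T,X)\in F$ and $T\notin\Omega_0$, then $[X]_{2^{-j}}\in E^j_T$ for infinitely many $j$.
\end{lemma}

\begin{proof}
Choose $0<s<t$ with $\dim F<bc+s$. There is a sequence of dyadic cubes $J_\nu\times R_\nu\subset\Omega\times[0,1)^{N\times b}$, with sides $r_\nu$, such that $\sum_\nu r_\nu^{bc+s}<\infty$ and each point of $F$ lies in infinitely many of them. For a dyadic cube $R\subset[0,1)^{N\times b}$ of side $r$, put
\[ \mu_T(R)=\sum_{\nu:\ T\in J_\nu,\ R_\nu\subset R}r_\nu^s,\qquad \theta_T(R)=r^{-t}\mu_T(R). \]
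These are Borel functions of $T$. The integral of $\mu_T([0,1)^{N\times b})$ over $\Omega$ is $\sum_\nu r_\nu^{bc+s}$, so $\mu_T$ is finite for all $T$ outside a null set $\Omega_0$. Put $E_T^j=\emptyset$ for $T\in\Omega_0$.

For $T\notin\Omega_0$, call a dyadic cube $Q$ a \emph{record} if $\theta_T(Q)>0$ and $\theta_T(Q)\ge\theta_T(R)$ for all dyadic $R$ with $Q\subset R\subset[0,1)^{N\times b}$. Let $E^j_T$ be the set of lower corners of the records of side $\de=2^{-j}$. If $R$ has side $r$, each such record $Q\subset R$ has $\mu_T(Q)\ge(\de/r)^t\mu_T(R)$ and $\mu_T(Q)>0$. The sum of these masses is at most $\mu_T(R)$, which proves \eqref{spacing}.

Finally, let $(T,X)\in F$ with $T\notin\Omega_0$. For the infinitely many $\nu$ with $(T,X)\in J_\nu\times R_\nu$, we have $\theta_T(R_\nu)\ge r_\nu^{s-t}$, and $r_\nu^{s-t}\to\infty$. So $\theta_T$ is finite but unbounded on the chain of dyadic cubes containing $X$. Hence infinitely many of these cubes are records.
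\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\bU=\bigcup_{V\in\cV}A(l,V)$. Since $\cV$ is nonempty, $\dim\bU\ge bc$. If \eqref{bound} fails, we can choose $t$ with
\[ 0\le\dim\bU-bc<t<bq+\min\{b,\beta\}. \]
We will show that $\dim\cV\le t+cq$. This is a contradiction, because $t+cq<(b+c)q+\beta$.

Every $m$-plane takes the form $V_Z$ after a permutation of the coordinates. We can then move $Z$ into $\cM$ by subtracting from the last $N$ coordinates an affine function of the first $m$ with coefficients in $\frac1{c+1}\Z$. Only countably many affine maps of $\R^n$ are involved, and each induces diffeomorphisms of $A(m,n)$ and $A(l,n)$ that respect inclusion. It is therefore enough to prove that
\[ \cM_\cV=\{Z\in\cM:V_Z\in\cV\} \]
has dimension at most $t+cq$.

By \eqref{incidence}, the set $F=\{(T,\pi_TZ):T\in\Omega,\ Z\in\cM_\cV\}$ satisfies $\dim F\le\dim\bU<bc+t$. Let $E^j_T$ be given by Lemma \ref{cover}, and let $\cM_j$ be the set of matrices that are rich for $E^j_T$ at scale $2^{-j}$. If $Z\in\cM_\cV$, then for almost every $T$ we have $[\pi_TZ]_{2^{-j}}\in E^j_T$ for infinitely many $j$. Integrating in $T$ gives
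\[ \sum_{j\ge1}|\{T\in\Omega:[\pi_TZ]_{2^{-j}}\in E^j_T\}|=\infty. \]
Since $\sum j^{-2}<\infty$, it follows that $Z\in\cM_j$ for infinitely many $j$. Thus $\cM_\cV\subset\bigcup_{j\ge j_0}\cM_j$ for every $j_0$.

As $t<b(q+1)$, Theorem \ref{count} covers $\cM_j$ by $Cj^C2^{j(t+cq)}$ balls of radius $2^{-j}$. For every $\sigma>t+cq$,
\[ \sum_{j\ge j_0}Cj^C2^{j(t+cq)}2^{-j\sigma}\longrightarrow0\qquad\text{as }j_0\to\infty. \]
So $\cM_\cV$ has zero $\sigma$-dimensional Hausdorff measure, and $\dim\cM_\cV\le t+cq$.
\end{proof}

\end{document}
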